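\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ssect}[thm]{}

\newcommand\R{\mathbb R}
\newcommand\I{\mathbb I}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathcal F}
\newcommand\KK{\mathcal K}
\newcommand\ana{\boldsymbol\Sigma^1_1}
\newcommand\ca{\boldsymbol\Pi^1_1}
\newcommand\spi{\mathcal A(\ca)}
\newcommand\cospi{\check{\mathcal A}(\ca)}
\newcommand\Carc{\mathcal C_{\rm arc}}
\newcommand\W{\mathbf W}
\newcommand\C{\mathbf C}
\DeclareMathOperator\diam{diam}

\subjclass[2020]{54H05, 03E15}
\title[Arc-connected sets in the plane]{A short computation of the complexity of\\ arc-connectedness in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Debs and Saint Raymond that the arc-connected compact subsets of $\R^2$ form a $\cospi$-complete set. As in their work, the upper bound holds for the closed subsets of any $G_\delta$ subset of the plane.
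\end{abstract}

\maketitle

For a Polish space $X$, let $\FF(X)$ be the Effros Borel space of its closed subsets, and let $\Carc(X)$ consist of the arc-connected ones. Counting quantifiers puts $\Carc(X)$ in $\boldsymbol\Pi^1_2$. By a theorem of Ajtai and Becker this bound is already attained by the compact subsets of $\R^3$ (\cite{kc}, Theorem 37.11).

The planar case was settled by Debs and Saint Raymond \cite{dsr2}. The answer is the class $\cospi$, whose members are the complements of the sets produced by the Suslin operation $\mathcal A$ from coanalytic sets. Our purpose is to give a simpler proof of their results, starting with the upper bound.

\smallskip
\noindent{\bf Theorem A.} {\it If $X$ is a $G_\delta$ subset of $\R^2$, then $\Carc(X)$ belongs to $\cospi$.}
\smallskip

The proof in \cite{dsr2} builds on the earlier paper \cite{dsr1}. It codes a closed set by measurably selected sequences of points and arcs. It then constructs, by an infinite concatenation operation on arcs, a choice of connecting arcs which is uniform in the code.

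Our proof selects neither points nor arcs. We treat the countably many ``traps'' of Moore's triod argument as if they were points, and we code a closed set by the matrix of their mutual distances. This code is canonical, and its measurability is immediate. Three applications of one projection lemma then show that the arc-connection relation is bianalytic in the code. Sets without triods need no separate treatment. No result of \cite{dsr1} is assumed, and its main theorem, which is the first assertion below, comes out as a by-product. So does the selection theorem of \cite{dsr2}.

\smallskip
\noindent{\bf Theorem B.} {\it If $X$ is a $G_\delta$ subset of $\R^2$, then the pairs $(x,y)$ which are joined by an arc in $X$ form a Borel set, and such an arc can be chosen as a Borel function of $(x,y)$.}
\smallskip

Theorem B plays no part in the rest of the paper. The computation is completed by the lower bound, where $\I=[0,1]$.

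\smallskip
\noindent{\bf Theorem C.} {\it The arc-connected compact subsets of $\I^2$, and those of $\R^2$, form $\cospi$-complete sets.}
\smallskip

For this, \cite{dsr2} combines two different continua, one of them due to Becker. We use a single construction twice.

Several ideas are taken from Debs and Saint Raymond: the use of the arc-metric (which goes back to Mazurkiewicz) and of traps to estimate it, a kernel which each point reaches by at most two arcs, the projection of bianalytic sets with compact sections, and the competition between detours and shortcuts in the lower bound. Whatever we need of these is proved below. For the related problem of classifying the arc-connection relation up to Borel reducibility, see \cite{huv}.

\section{Descriptive and topological preliminaries}

\begin{ssect}\label{arcs} {\it Arcs and Peano continua:}
We write $\KK(X)$ for the space of compact subsets of $X$ with the Vietoris topology. The singleton $\{x\}$ counts as an arc from $x$ to $x$. For $X$ Polish, the relations $x\in F$ and $K\subset F$ are Borel in $x\in X$, $K\in\KK(X)$, $F\in\FF(X)$. So is the relation ``$K$ is an arc from $x$ to $y$'' (see \cite{bp}). We denote by $E_F$ the set of pairs joined by an arc in $F$. A {\em triod} is a union of three nondegenerate arcs which share one endpoint, the {\em center}, and are otherwise disjoint.

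A {\em Peano continuum} is a continuous image of $\I$ in a metric space. Peano continua are arc-connected, and the union of two intersecting ones is again one. Moreover:
\begin{equation}\label{chain}
\parbox{0.85\textwidth}{\it If Peano continua $P_k$ converge to $\{x\}$ and $P_k\cap P_{k+1}\ne\emptyset$ for all $k$, then $\{x\}\cup\bigcup_kP_k$ is a Peano continuum.}
\end{equation}
Indeed one can run through $P_k$ during the time interval $[1-2^{-k},1-2^{-k-1}]$, stopping at a point of $P_{k+1}$.
\end{ssect}

\begin{ssect} {\it Bianalytic sets:}
Let $Z$ be an arbitrary subset of a standard Borel space. A subset of $Z$ is {\em analytic in $Z$} if it is the trace on $Z$ of a $\ana$ set, {\em coanalytic in $Z$} if it is the trace of a $\ca$ set, and {\em bianalytic in $Z$} if it is both. The bianalytic sets form a $\sigma$-algebra containing the traces of Borel sets. If $Y$ is Polish, a set analytic in $Z\times Y$ projects to a set analytic in $Z$.

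We use the reduction theorem (\cite{kc}, Theorem 35.1): any sequence of $\ca$ sets can be shrunk to a sequence of pairwise disjoint $\ca$ sets with the same union. This property passes to traces.
\end{ssect}

The next lemma is a relative form of the classical Kunugui--Novikov projection theorem. It also appears in \cite{dsr2}, Section 1.

\begin{lem}\label{proj}
Let $Y$ be Polish and let $B$ be bianalytic in $Z\times Y$. If every section $B(z)\subset Y$ is compact, then the projection of $B$ is bianalytic in $Z$.
\end{lem}

\begin{proof}
Embedding $Y$ in a metrizable compactification, we may assume that $Y$ is compact. Let $(U_n)$ be a basis of $Y$ and let $C_n=\{z\in Z: B(z)\cap U_n=\emptyset\}$. The sets $B$ and $C_n\times U_n$ are coanalytic and cover $Z\times Y$. Shrink them to a partition into coanalytic sets $B'\subset B$ and $Q_n\subset C_n\times U_n$. Each $Q_n$ is also analytic, being the complement of the union of the other pieces. So its projection $A_n\subset C_n$ is analytic. Now
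$$B(z)=\emptyset\iff \text{for some finite } N\subset\omega,\quad Y=\bigcup_{n\in N}U_n\ \text{ and }\ z\in\bigcap_{n\in N}A_n .$$
The implication $\Leftarrow$ holds because $A_n\subset C_n$. Conversely, if $B(z)=\emptyset$ then every $(z,y)$ lies in some $Q_n$, so the sets $U_n$ with $z\in A_n$ cover the compact space $Y$. Thus both the projection of $B$ and its complement are analytic in $Z$.
\end{proof}

\section{Traps as points}

In this section and the next, $X$ is a $G_\delta$ subset of $\R^2$ and $F$ ranges over $\FF(X)$. Diameters are Euclidean.

\begin{ssect} {\it Traps:}
A {\em trap} $p$ consists of a closed disc $D_p$ with rational center and radius, and of three pairwise disjoint closed arcs $\Gamma_0,\Gamma_1,\Gamma_2$ of the circle $\partial D_p$ whose endpoints have rational polar angles. The set $\PP$ of traps is countable. A Peano continuum {\em spans} $p$ if it is contained in $D_p$ and meets all three arcs $\Gamma_i$.
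\end{ssect}

\begin{lem}[Moore \cite{mo}]\label{moore}
a) Two Peano continua which span the same trap intersect.

b) Any triod contains triods with the same center which span traps with arbitrarily small discs.
\end{lem}

\begin{proof}
a) Suppose that $P$ and $Q$ span $p$ and are disjoint. Pick $a_i\in P\cap\Gamma_i$ and $b_i\in Q\cap\Gamma_i$. The component of $\partial D_p\setminus\{a_0,a_1,a_2\}$ with endpoints $a_i,a_j$ misses the third arc $\Gamma_k$, so no component contains all of $b_0,b_1,b_2$. Hence two of the $a_i$ separate two of the $b_i$ on the circle. But by the Jordan curve theorem, two arcs in a closed disc whose endpoints alternate on the boundary must meet. This contradicts $P\cap Q=\emptyset$.

b) Take a small rational disc with the center of the triod in its interior, and stop each branch at its first point on the boundary. These three points are distinct, so they lie in three disjoint rational arcs.
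\end{proof}

\begin{defin}
A Peano continuum {\em holds} a point if it contains it. It {\em holds} a trap if it contains a Peano continuum spanning that trap. For $u,v\in X\cup\PP$ set
$$\delta_F(u,v)=\inf\{\diam P:\ P\subset F\text{ is a Peano continuum holding $u$ and $v$}\},$$
with $\inf\emptyset=\infty$. Writing $r(x,p)=\diam(\{x\}\cup D_p)$, define the {\em kernel} of $F$ as
$$S_F=\Bigl\{x\in F:\ \inf_{p\in\PP}\bigl(\delta_F(x,p)+r(x,p)\bigr)=0\Bigr\}.$$
\end{defin}

The function $\delta_F$ is symmetric, and $(x,y)\in E_F$ if and only if $\delta_F(x,y)<\infty$. By Lemma \ref{moore}\,a), two Peano continua holding the same $v$ intersect, whether $v$ is a point or a trap. Therefore
\begin{equation}\label{tri}
\delta_F(u,w)\le\delta_F(u,v)+\delta_F(v,w)\qquad\text{for all }u,v,w\in X\cup\PP .
\end{equation}

\begin{lem}\label{kernel}
The kernel $S_F$ contains the center of every triod in $F$, and $J\cap S_F$ is compact for every arc $J\subset F$.
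\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{moore}\,b). If $y\in S_F$, then by \eqref{tri} the infimum in the definition of $S_F$, computed at $x$, is at most $\delta_F(x,y)+|x-y|$. When $y\to x$ in $J$, the diameter of the subarc between $x$ and $y$ tends to $0$, and so does this bound. Hence $J\cap S_F$ is closed in $J$.
\end{proof}

The next lemma is the main point. Membership in $S_F$ has a {\em unique} witness, which can be checked from the distances between traps alone. The witness describes a point by its distance function, in the manner of Kat\v etov \cite{ka}.

\begin{lem}\label{key}
Let $x\in F$ and $f:\PP\to[0,\infty]$. We have $x\in S_F$ and $f=\delta_F(x,\cdot)$ if and only if
\begin{itemize}
\item[(i)] $f(p)\le f(q)+\delta_F(p,q)$ and $\delta_F(p,q)\le f(p)+f(q)$ for all $p,q\in\PP$, and
\item[(ii)] $\inf_{p}\bigl(f(p)+r(x,p)\bigr)=0$.
\end{itemize}
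\end{lem}

\begin{proof}
Necessity follows from \eqref{tri} and the definition of $S_F$. Conversely, by (ii) choose traps $p_k$ with $f(p_k)+r(x,p_k)<2^{-k}$. By (i) there is a Peano continuum $P_k\subset F$ of diameter $<2^{1-k}$ holding $p_k$ and $p_{k+1}$. It meets $D_{p_k}$, so it lies within distance $3\cdot2^{-k}$ of $x$. It also meets $P_{k+1}$, since both hold $p_{k+1}$. By \eqref{chain}, the set $\{x\}\cup\bigcup_{j\ge k}P_j\subset F$ is a Peano continuum. Hence $\delta_F(x,p_k)\le6\cdot2^{-k}$, and $x\in S_F$.

Both $f$ and $\delta_F(x,\cdot)$ now satisfy (i) and tend to $0$ along $(p_k)$. So at each $q\in\PP$ both are equal to $\lim_k\delta_F(q,p_k)\in[0,\infty]$.
\end{proof}

\begin{lem}\label{two}
Let $S_F\subset H\subset X$ and $x\in X$. There are at most two pairs $(J,z)$ such that $J\subset F$ is an arc from $x$ to $z$ and $J\cap H=\{z\}$.
\end{lem}

\begin{proof}
If $x\in H$, the only candidate is $(\{x\},x)$. Suppose $x\notin H$, let $(J,z)$ and $(J',z')$ be such pairs, and put $O=J'\setminus\{x,z'\}$. The set $O$ misses $H$ and both endpoints of $J$. If $O$ met $J$ without being contained in it, some nondegenerate arc in $O$ would meet $J$ exactly at one of its own endpoints. That point would be the center of a triod in $F$ and would lie outside $H$, contrary to Lemma \ref{kernel}.

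So either $O\cap J=\emptyset$ or $J'\subset J$, and in the latter case $z'=z$ and $J'=J$. Three distinct pairs would thus give three arcs whose initial parts form a triod with center $x\notin H$, which is again impossible.
\end{proof}

\section{The arc-connection relation in the codes}

The {\em code} of $F$ is the matrix $\rho(F)=(\delta_F(p,q))_{p,q\in\PP}$. Let
$$Z=\{(F,\rho(F)):\ F\in\FF(X)\}\subset\FF(X)\times[0,\infty]^{\PP\times\PP}.$$
The complexity of $Z$ itself will be irrelevant. In the following theorem and its proof, the element $(F,\rho(F))$ of $Z$ is simply written $F$.

\begin{thm}\label{main}
The set $\{(F,x,y):(x,y)\in E_F\}$ is bianalytic in $Z\times X^2$.
\end{thm}

\begin{proof}
{\it Step 1.} Fix $p\in\PP$. Consider the triples $(F,x,f)\in Z\times X\times[0,\infty]^\PP$ which satisfy $x\in F$, $f(p)<\infty$ and conditions (i), (ii). They form the trace of a Borel set, since the values of $\delta_F$ in (i) are coordinates of the code. By Lemma \ref{key} there is at most one $f$ for each $(F,x)$, and the projection on $Z\times X$ is
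$$S^p=\{(F,x):\ x\in S_F\text{ and }\delta_F(x,p)<\infty\}.$$
By Lemma \ref{proj}, $S^p$ is bianalytic. Hence so is $\{(F,x):x\in S_F\}=\bigcup_pS^p$.

\smallskip
{\it Step 2.} For each $k$, the set of all $(F,J,z,w)\in Z\times\KK(X)\times X^2$ such that
$$J\text{ is an arc in }F,\qquad w\in J\cap S_F,\qquad |w-z|\ge2^{-k}$$
is bianalytic by Step 1. Its sections in the variable $w$ are compact by Lemma \ref{kernel}. Applying Lemma \ref{proj} for each $k$, we see that the relation ``$J$ is an arc in $F$ and $J\cap S_F\subset\{z\}$'' is bianalytic. By Step 1 again, so is the set
$$B=\bigl\{(F,x,y,J,z):\ J\subset F\text{ is an arc from $x$ to $z$, and }J\cap(S_F\cup\{y\})=\{z\}\bigr\}.$$

\smallskip
{\it Step 3.} By Lemma \ref{two}, each section $B(F,x,y)$ has at most two elements. So Lemma \ref{proj} shows that the following relations are bianalytic:
\begin{align*}
R(F,x,y)&\iff\exists\,(J,z)\in B(F,x,y),\ \ z=y,\\
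R^p(F,x,y)&\iff\exists\,(J,z)\in B(F,x,y),\ \ (F,z)\in S^p.
\end{align*}
It remains to check that
\begin{equation}\label{E}
(x,y)\in E_F\iff R(F,x,y)\ \text{ or }\ \exists\, p\in\PP\ \bigl(R^p(F,x,y)\text{ and }R^p(F,y,x)\bigr).
\end{equation}
The right-hand side gives $\delta_F(x,y)<\infty$, by \eqref{tri}. Conversely, let $A\subset F$ be an arc from $x$ to $y$. If $A$ misses $S_F$, then $(A,y)$ witnesses $R(F,x,y)$. Otherwise let $z$ and $z'$ be the first and last points of the compact set $A\cap S_F$, and take $p$ with $\delta_F(z,p)<\infty$. Then $\delta_F(z',p)<\infty$ by \eqref{tri}. The subarcs of $A$ from $x$ to $z$ and from $y$ to $z'$ witness $R^p(F,x,y)$ and $R^p(F,y,x)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{main}, the condition ``$(x,y)\in E_F$ for all $x,y\in F$'' is coanalytic in $Z$. Thus, setting $\theta(F)=(F,\rho(F))$, there is a $\ana$ set $A$ such that
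$$\FF(X)\setminus\Carc(X)=\theta^{-1}(A).$$

Each set $\{F:\delta_F(p,q)<c\}$ is $\ana$ in $\FF(X)$. Indeed it is defined by the existence of three continuous maps $\I\to X$ whose ranges $P,P',P''$ satisfy the Borel conditions: $P'\cup P''\subset P\subset F$, $\diam P<c$, $P'$ spans $p$, and $P''$ spans $q$. So the preimages of Borel sets under $\theta$ lie in the $\sigma$-algebra generated by $\ana$.

The class $\spi$ contains $\ana$ and $\ca$. It is closed under the operation $\mathcal A$, which is idempotent (\cite{kc}, 25.6), and in particular under countable unions and intersections. So it contains this $\sigma$-algebra. Since $A$ is obtained by the operation $\mathcal A$ from Borel sets, we conclude that $\theta^{-1}(A)\in\spi$.
\end{proof}

For the second assertion of Theorem B, and only there, we use a theorem of Dud\'ak and Vejnar (\cite{dv}, Section 5): there is a Borel map assigning to each Peano continuum $P$ in the Hilbert cube and each pair of distinct points $x,y\in P$ an arc in $P$ from $x$ to $y$.

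\begin{proof}[Proof of Theorem B]
Fix $F=X$. By Suslin's theorem, the corresponding sections of all the bianalytic sets above are Borel. In particular $E_X$ is Borel. By the Lusin--Novikov theorem (\cite{kc}, 18.10), witnesses for the right-hand side of \eqref{E} can be chosen as Borel functions of $(x,y)\in E_X$. A witness for $R$ is already an arc from $x$ to $y$. In the other case we have a trap $p$, and arcs $J,J'$ from $x,y$ to points $z,z'\in S_X$ at finite $\delta_X$-distance from $p$.

For all traps $q,q'$ with $\delta_X(q,q')<\infty$, fix a Peano continuum $P(q,q')\subset X$ holding both, of diameter $<2\delta_X(q,q')$. This is possible since $\delta_X(q,q')>0$, the arcs of a trap being disjoint. Let $p_k$ be the first trap, in a fixed enumeration, with $\delta_X(z,p_k)+r(z,p_k)<2^{-k}$. It is a Borel function of $z\in S_X$, because $z\mapsto\delta_X(z,\cdot)$ has a Borel graph by Lemma \ref{key}. By \eqref{chain},
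$$P_p(z)=\{z\}\cup P(p,p_0)\cup\bigcup\nolimits_kP(p_k,p_{k+1})$$
is a Peano continuum holding $z$ and $p$. It is the limit of its finite subunions, so it is a Borel function of $z$. Now apply the theorem of Dud\'ak and Vejnar to the Peano continuum $J\cup P_p(z)\cup P_p(z')\cup J'$.
\end{proof}

\section{The completeness of $\Carc(\I^2)$}

\begin{ssect} {\it Gates:}
A {\em gate} is an arc-connected compact set $W\subset\I^2$ containing $(0,0)$ and $(1,0)$. Its {\em height} $h(W)\in\I$ is the infimum of the numbers $\eta\ge 0$ such that these two corners are joined by an arc in $W\cap(\I\times[0,\eta])$.
\end{ssect}

\begin{ssect} {\it A tree of gates:}
Define closed intervals $I_s$ and $G_s$, for $s\in2^{<\omega}$, starting from $I_\emptyset=\I$. Cut $I_s$ into five equal parts, and call the first $G_s$, the third $I_{s0}$ and the fifth $I_{s1}$. For $\sigma\in2^\omega$ let $c_\sigma$ be the point common to all $I_{\sigma|k}$, and let $L_\sigma=\{c_\sigma\}\times\I$. The points $c_\sigma$ form a Cantor set $\C$, with $1\in\C\subset[\frac25,1]$.

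Let $u_s$ and $v_s$ be the left and right endpoints of $G_s\times\{0\}$. Let $Y_s$ be the union of the two half-circles in the closed lower half-plane with diameters $[v_s,u_{s0}]$ and $[v_s,u_{s1}]$.

Given a family of gates $\W=(W_s)_{s\in2^{<\omega}}$, let $\tilde W_s\subset G_s\times\I$ be the image of $W_s$ under the affine map of $\I^2$ onto $G_s\times\I$ which keeps ordinates and sends the two lower corners to $u_s$ and $v_s$. Set
$$N=\bigcup\nolimits_s(\tilde W_s\cup Y_s),\qquad K(\W)=N\cup(\C\times\I)\ \subset\ \I\times[-1,1].$$
The set $N$ is arc-connected, since $\tilde W_s\cup Y_s$ is arc-connected and contains $u_s$, $u_{s0}$ and $u_{s1}$.
\end{ssect}

\begin{lem}\label{tree}
The set $K(\W)$ is compact and depends continuously on $\W$. The segment $L_\sigma$ is joined to $N$ by an arc in $K(\W)$ if and only if $\lim_kh(W_{\sigma|k})=0$.
\end{lem}

\begin{proof}
Let $K_s$ be the union of $(\C\cap I_s)\times\I$ and of the pieces $\tilde W_t\cup Y_t$ for $t\succeq s$. The piece with index $t$ lies within distance $2\cdot5^{-|t|}$ of $(\C\cap I_t)\times\I$. Hence each $K_s$ is compact. For the same reason $K(\W)=K_\emptyset$ is approximated, uniformly in $\W$, by the union of $\C\times\I$ and finitely many pieces. This gives the continuity.

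Suppose that $h(W_{\sigma|k})\to0$. Cross $\tilde W_{\sigma|k}$ from $u_{\sigma|k}$ to $v_{\sigma|k}$ with ordinates at most $h(W_{\sigma|k})+2^{-k}$, and then follow the half-circle to $u_{\sigma|k+1}$. These arcs converge to the point $(c_\sigma,0)$, which is therefore joined to $N$ by \eqref{chain}.

For the converse, write
$$K_s=\tilde W_s\cup Y_s\cup K_{s0}\cup K_{s1}.$$
The compact sets $\tilde W_s$, $K_{s0}$, $K_{s1}$ are pairwise disjoint, and they meet $Y_s$ only at $v_s$, $u_{s0}$, $u_{s1}$ respectively. (The part of $K_{s0}$ below the axis lies in the disc with diameter $I_{s0}\times\{0\}$, so the larger half-circle passes under it.) Let $si\prec\sigma$. An arc in $K_s$ from $u_s$ to a point of $L_\sigma$ must then pass through $v_s$, and later through $u_{si}$. It visits each of these points only once, so it lies in $\tilde W_s$ up to $v_s$, and in $K_{si}$ from $u_{si}$ on.

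By induction, an arc in $K(\W)$ from $u_\emptyset$ to $L_\sigma$ contains, for each $k$, a subarc joining $u_{\sigma|k}$ to $v_{\sigma|k}$ in $\tilde W_{\sigma|k}$. The diameter of this subarc is at least $h(W_{\sigma|k})$. Since the diameters of pairwise disjoint subarcs of an arc tend to $0$, we get $h(W_{\sigma|k})\to0$.
\end{proof}

For a finite or infinite sequence $t$ of natural numbers, let $\hat t$ be the binary sequence $0^{t(0)}1\,0^{t(1)}1\cdots$. If $\sigma\in2^\omega$ has infinitely many $1$'s, then $\sigma=\hat\tau$ for a unique $\tau\in\omega^\omega$, and $\hat t\prec\sigma$ if and only if $t\prec\tau$. Any other $\sigma$ extends only finitely many sequences $\hat t$.

The first application of Lemma \ref{tree} produces gates which play the role of Becker's continuum in \cite{dsr2}.

\begin{lem}\label{gate}
Let $A\subset2^\omega$ be analytic and $0<\varepsilon<1$. There is a gate $W(\zeta)$, depending continuously on $\zeta\in2^\omega$, such that $h(W(\zeta))\le\varepsilon$ if $\zeta\in A$, and $h(W(\zeta))=1$ otherwise.
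\end{lem}

\begin{proof}
Take a tree $T(\zeta)$ on $\omega$, depending continuously on $\zeta$, which has an infinite branch if and only if $\zeta\in A$. For $s\in2^{<\omega}$ let $n_s$ be the number of $t\in T(\zeta)$ with $\hat t\preceq s$; it is a locally constant function of $\zeta$. Let $W_s$ be the broken line with successive vertices $(0,0)$, $(\frac12,2^{-1-n_s})$, $(1,0)$. Put
$$H=[\tfrac25,1]\times\{1\},\qquad M=K(\W)\cup H .$$
Then $M$ is the union of the two arc-connected sets $N$ and $(\C\times\I)\cup H$. An arc in $M$ from $N$ to $H$, stopped at its first point in $H$, lies in $K(\W)$ and ends in $K(\W)\cap H=\C\times\{1\}$. So by Lemma \ref{tree},
$$M\text{ is arc-connected}\iff\exists\,\sigma\ \ n_{\sigma|k}\to\infty\iff\zeta\in A .$$

Let $M'\subset\I\times[0,\varepsilon]$ be the image of $M$ under $(x,y)\mapsto(x,\varepsilon(y+1)/2)$. Let $W(\zeta)$ be the union of $M'$ with the left, top and right sides of $\I^2$. The set $M'$ meets the left side exactly in the image of $u_\emptyset\in N$, and the right side exactly in the image of $\{1\}\times\I\subset\C\times\I$. Hence $W(\zeta)$ is a gate, and it depends continuously on $\zeta$.

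If $\zeta\in A$, then $M'$ is arc-connected and $h(W(\zeta))\le\varepsilon$. If $h(W(\zeta))<1$, some arc in $W(\zeta)$ joins the two vertical sides and avoids the top side. A minimal subarc joining these two sides lies in $M'$. So $M$ is arc-connected and $\zeta\in A$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Both sets are in $\cospi$ by Theorem A, since the inclusion of $\KK(X)$ in $\FF(X)$ is Borel. Let $Q\subset2^\omega$ be in $\cospi$. There are analytic sets $A_t$, for $t\in\omega^{<\omega}$, such that
$$\zeta\in Q\iff\forall\,\tau\in\omega^\omega\ \ \exists\, k\ \ \zeta\in A_{\tau|k}.$$
Replacing $A_t$ by $\bigcup_{t'\preceq t}A_{t'}$, we may read ``for all large $k$'' in place of ``$\exists\,k$''.

Let $W_{\hat t}(\zeta)$ be the gate given by Lemma \ref{gate} for $A_t$ and $\varepsilon=2^{-1-|t|}$. For $s$ not of the form $\hat t$, let $W_s(\zeta)=\I\times\{0\}$. By Lemma \ref{tree} the map $\zeta\mapsto K(\W(\zeta))$ is continuous, and $K(\W(\zeta))$ is arc-connected if and only if $h(W_{\sigma|k}(\zeta))\to0$ for every $\sigma\in2^\omega$. If $\sigma$ has finitely many $1$'s, these heights are eventually $0$. If $\sigma=\hat\tau$, they tend to $0$ exactly when $\zeta\in A_{\tau|k}$ for all large $k$. Thus
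$$\zeta\in Q\iff K(\W(\zeta))\text{ is arc-connected}.$$
An affine map of $\I\times[-1,1]$ onto $\I^2$ turns this into a continuous reduction of $Q$ to both sets.
\end{proof}

\end{document}
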